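\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\pionealg}{\pi_1^{\mathrm{alg}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\fie}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\title{Surfaces with $K^2=3\chi-1$ and fundamental group of order 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ciliberto, Mendes Lopes and Pardini: a minimal surface of general type with $K^2=3\chi-1$ and algebraic fundamental group of order 8 has $\chi=1$.

We work on an \'etale cover of degree 4. If $\chi\ge 2$, its general canonical curve attains Castelnuovo's bound for the genus, and this produces a pencil which is incompatible with the group action.
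\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a minimal surface of general type with $K_S^2<3\chi(S)$, all of whose \'etale covers are regular. Building on work of Beauville, Horikawa, Reid, Xiao and others, Mendes Lopes and Pardini proved that $|\pionealg(S)|\le 9$, with equality only if $\chi(S)=1$ and $K_S^2=2$ (\cite[Theorem 1.3]{MP1}). They also proved that $|\pionealg(S)|\le 5$ if $K^2_S\le 3\chi(S)-2$ (\cite[Theorem 1.1]{MP2}). Groups of order 8 were then treated by Ciliberto, Mendes Lopes and Pardini in \cite{CMP}. The purpose of this note is to give a simpler proof of their result:

\begin{thm}\label{main}
If $S$ is a minimal complex surface of general type with $K_S^2=3\chi(S)-1$ and $|\pionealg(S)|=8$, then $\chi(S)=1$.
\end{thm}

As in \cite{CMP}, combining it with the two theorems just quoted gives:

\begin{thm}
A minimal complex surface of general type with $K^2<3\chi$ and without irregular \'etale covers has $|\pionealg|\le 9$. The orders $8$ and $9$ occur only for numerical Campedelli surfaces, that is, for $\chi=1$ and $K^2=2$.
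\end{thm}

The proof in \cite{CMP}, which is the only one we know of, studies the canonical map of the \'etale cover $V\to S$ of degree 8. When this map is birational, the canonical image is placed on a threefold by means of Castelnuovo's lemma and of its extensions by Fano and by Ciliberto \cite{Ci}. The threefold is shown to be a scroll using the classification results of \cite{CR}, and its ruling is controlled by estimating Hilbert functions in degrees 4 and 5. When the map has degree 2, the proof goes through a complete description of the minimal model of a rational surface with a $\Z_2^3$-action.

Our idea is to replace $V$ by its quotient $T$ by a central element of order 2 of the Galois group. Let $\eta\in\Pic(T)$ be the class defining $V\to T$, set $n:=\chi(T)$, and suppose that $\chi(S)\ge 2$. We show that a general curve $C\in|K_T|$ is smooth of genus $3n-3$, and that the \emph{twisted} system $|K_T+\eta|$ maps it birationally onto a curve of degree $3n-4$ in $\pp^{n-1}$. These numbers give equality in Castelnuovo's classical bound, hence $C$ has gonality at most 4. Bogomolov's instability theorem then gives a pencil of low degree on $T$, which the group action excludes. This standard theorem takes the place of the extensions of Castelnuovo's lemma and of all the geometry of threefolds. On the other hand, we do not recover the structure results of \cite{CMP} for canonical surfaces with $K^2=3p_g-5$.

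In \S\ref{prel} we state the general results that we use. In \S\ref{double} we treat canonical maps of degree 2. There we keep the strategy of \cite[\S 4 and Proposition 5.3]{CMP}, which is to find a fixed curve of positive genus on the rational quotient and to use it to construct too many anti-invariant bicanonical forms. However, we count these forms on $V$ rather than on $S$. As a result we need neither a description of the minimal model nor a count of isolated fixed points. In \S\ref{fund} we study $T$ and prove Theorem \ref{main}. The use of the systems $|K+\eta|$ goes back to Miyaoka \cite{Mi} and Reid \cite{Rd}. The divisibility arguments of \S\ref{fund} are of a familiar kind (cf. \cite[Lemma 2.2]{MP2}, \cite[Proposition 5.2]{CMP} and \cite[\S 3.1]{MPR}).

\medskip
{\bf Notation and conventions.} Varieties are complex and projective. We write $\chi(X)$ for $\chi(\OO_X)$, and we call a surface $X$ regular if $q(X)=0$. ``Ruled'' means birationally ruled. If an involution acts on a vector space $U$, then $U^+$ and $U^-$ denote its invariant and anti-invariant subspaces.

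\section{Preliminaries}\label{prel}

\subsection{Fixed point formulae}
Let $\sigma$ be an involution of a smooth surface $X$, whose fixed locus consists of $k$ isolated points and of a smooth curve $R$. Suppose that $\sigma$ acts on a line bundle $L$, trivially on the fibres over the fixed points. Then the holomorphic Lefschetz formula (\cite[\S 4]{AS}) reads:
\begin{equation}\label{lef}
\sum_i(-1)^i\,\mathrm{Trace}(\sigma|H^i(X,L))=\frac{k+(2L-K_X)R}{4}.
\end{equation}
The following consequence is well known (cf. \cite[Proposition 4.9]{CMP}).

\begin{lem}\label{odd}
Let $X$ be a regular minimal surface of general type and let $\sigma$ be an involution of $X$ that acts as $-1$ on $H^0(K_X)$. Then
\[2\dim H^0(2K_X)^-\le K_X^2-2\chi(X)+6.\]
\end{lem}
\begin{proof}
Let $t$ be the trace of $\sigma$ on $H^0(2K_X)$. For $L=\OO_X$ and $L=2K_X$, formula \eqref{lef} gives $4(2-\chi(X))=k-K_XR$ and $4t=k+3K_XR$. Hence $t=k+3\chi(X)-6\ge 3\chi(X)-6$. Now use $2\dim H^0(2K_X)^-=K_X^2+\chi(X)-t$.
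\end{proof}

\subsection{Castelnuovo theory}
Let $\Si\subset\pp^r$ be an irreducible nondegenerate surface. We use three classical bounds (\cite[Lemme 1.4 and Remarques 5.6]{Be}):
\begin{itemize}
\item[(D1)] $\deg\Si\ge r-1$;
\item[(D2)] $\deg\Si\ge 2r-2$ if $\Si$ is not ruled;
\item[(D3)] $\deg\Si\ge 3r-4$ if $\Si$ is the image of a birational canonical map.
\end{itemize}
Our surfaces $\Si$ will be dominated by regular surfaces, so they are rational as soon as they are ruled.

For curves we need only Castelnuovo's original theorem (\cite[Ch.~III, \S 2, in particular Theorem 2.5]{ACGH}):

\begin{thm}[Castelnuovo]\label{cast}
Let $C$ be a smooth irreducible curve mapped birationally onto a nondegenerate curve of degree $d$ in $\pp^r$, $r\ge 6$. Write $d-1=m(r-1)+e$ with $0\le e\le r-2$. Then
\[g(C)\le \binom m2(r-1)+me.\]
If equality holds and $d\ge 2r+1$, then the image of $C$ lies on a rational normal surface scroll, whose ruling defines a map $C\to\pp^1$ of degree $m$ or $m+1$.
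\end{thm}

\subsection{Canonical curves of low gonality}
We use Bogomolov's theorem in the following form (\cite{Bo}, \cite[\S 4]{La}). If $E$ is a vector bundle of rank 2 on a smooth surface and $c_1(E)^2>4c_2(E)$, then there is an exact sequence
\[0\to \OO(L_1)\to E\to \mathcal I_\zeta(L_2)\to 0,\]
where $\zeta$ is a finite subscheme and $(L_1-L_2)H>0$ for every ample divisor $H$.

The next lemma is an instance of the extension results of Serrano \cite{Se} and Reider \cite{Re}. We include the standard proof, which uses the bundle of Lazarsfeld and Mukai.

\begin{lem}\label{extend}
Let $X$ be a minimal surface of general type with $K_X^2\ge 20$. Assume that a smooth irreducible curve $C\in|K_X|$ has a nonconstant map $f\colon C\to\pp^1$ of degree at most $4$. Then there is a divisor $D$ on $X$ with $h^0(D)\ge 2$ and $K_XD\le 5$.
\end{lem}
\begin{proof}
Let $E$ be the kernel of the surjection $\OO_X^{\oplus2}\to f^*\OO_{\pp^1}(1)$ given by the two sections that define $f$. It is locally free of rank 2, with $c_1(E)=-K_X$ and $c_2(E)=\deg f\le 4$. So Bogomolov's theorem applies. Setting $D:=-L_1$, we have $L_2=D-K_X$, and therefore
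\begin{equation}\label{unstable}
D(K_X-D)\le c_2(E)\le 4,\qquad (K_X-2D)H>0\ \text{ for $H$ ample}.
\end{equation}
The inclusion $\OO_X(-D)\to E\subset\OO_X^{\oplus2}$ is given by two sections of $\OO_X(D)$. If they were linearly dependent, then after a change of basis $\OO_X(-D)$ would map into $E\cap(\OO_X\oplus 0)=\OO_X(-C)$. This would give $DH\ge K_XH>0$, against \eqref{unstable}. Hence $h^0(D)\ge 2$.

Set $x:=K_XD$. Since $K_X$ is nef, \eqref{unstable} and the index theorem give $x\le K_X^2/2$ and $x-x^2/K_X^2\le 4$. The function $x-x^2/K_X^2$ is increasing for $x\le K_X^2/2$, and its value at $x=6$ is at least $6-36/20>4$. Thus $x\le 5$.
\end{proof}

\section{Canonical double planes with a free action of order 8}\label{double}

A smooth rational surface with a faithful action of a finite group $G$ has an equivariant birational morphism to a smooth surface $X$ of one of the following types (Manin and Iskovskikh, see \cite[Theorem 3.8]{DI}):
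\begin{itemize}
\item[(a)] $X$ has a $G$-equivariant conic bundle structure $X\to\pp^1$;
\item[(b)] $X$ is a Del Pezzo surface and $\Pic(X)^G$ has rank 1.
\end{itemize}
The following lemma is all that we need about such actions. Its proof condenses arguments from Steps 1, 2 and 5 of \cite[Proposition 4.4]{CMP}.

\begin{lem}\label{curve}
Let $G=\Z_2^3$ act faithfully on a smooth rational surface $W$. Then there is a smooth $G$-invariant curve $D\subset W$, with one or two components, which is fixed pointwise by some $h\in G\setminus\{1\}$.
\end{lem}
\begin{proof}
The fixed locus of an element $h\ne1$ is smooth, and it is $G$-invariant because $G$ is abelian. By taking strict transforms, it suffices to find $D$ on $X$.

In case (a), some $h\neq1$ acts trivially on the base, because $\Z_2^3$ does not embed in $\Aut(\pp^1)$. This element has two fixed points on a general fibre, and we take as $D$ the horizontal part of its fixed locus.

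In case (b), every $G$-invariant curve is ample, hence connected. So it is enough to show that some $h\ne 1$ fixes a curve pointwise. Suppose not. Then every $h\neq 1$ acts as $-1$ on the tangent space at each of its fixed points. Thus $X/G$ has only nodes, and $K_X^2=8K_{X/G}^2$ is divisible by 8. It follows that $K^2_X=8$. The blow-up of $\pp^2$ at a point has an invariant $(-1)$-curve, so $X=\pp^1\times\pp^1$, and some element of $G$ exchanges the two rulings. Being an involution, this element is of the form $(x,y)\mapsto(a^{-1}y,ax)$ with $a\in\Aut(\pp^1)$. It fixes the graph of $a$ pointwise, a contradiction.
\end{proof}

\begin{prop}\label{dp}
Let $V$ be a regular minimal surface of general type whose canonical map has degree $2$ onto a rational surface. If a group $G$ of order $8$ acts freely on $V$, then $K_V^2\ge 3\chi(V)-6$.
\end{prop}
\begin{proof}
The involution $\iota$ defined by the canonical map commutes with $G$. Since $V/\iota$ is rational, $\iota$ acts as $-1$ on $H^0(K_V)$ and has fixed points. In particular $\iota\notin G$. Let $\tilde V$ be the blow-up of $V$ at the isolated fixed points of $\iota$, and let $\alpha\colon \tilde V\to W:=\tilde V/\iota$ be the quotient map. Then $G$ acts freely on $\tilde V$ and faithfully on the smooth rational surface $W$.

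If $\ga\in G\setminus\{1\}$ fixes a point $\alpha(x)$, then
\begin{equation}\label{stab}
\ga x=\iota x\ne x.
\end{equation}
Hence $\alpha$ is \'etale at $x$, and $\ga$ is the only nontrivial element of $G$ that fixes $\alpha(x)$. Every element of $G$ has a fixed point on $W$, because its holomorphic Lefschetz number is 1. So all elements have order at most 2, and $G=\Z_2^3$ (this is Beauville's argument, \cite[Corollaire 5.8]{Be}).

Take $h$ and $D$ as in Lemma \ref{curve}. The group $G/\langle h\rangle$ acts freely on $D$, so $\chi(\OO_D)$ is divisible by 4. Since $h^0(\OO_D)$ is 1 or 2, we get $h^0(K_D)>0$. As $W$ is regular, it follows that $h^0(K_W+D)>0$. Pulling back a nonzero section, we obtain an $\iota$-invariant rational 2-form $\omega\neq 0$ on $\tilde V$, which has at most simple poles along $R:=\alpha^{-1}(D)$ and is regular elsewhere.

Let $U\subset H^0(K_{\tilde V})$ be the subspace on which $h$ acts as $-1$. Its dimension is $p_g(V)-p_g(V/h)=\chi(V)/2$. The forms in $U$ are invariant under the involution $h\iota$, which fixes $R$ pointwise by \eqref{stab}. Since $h\iota$ is locally a reflection along $R$, these forms vanish on $R$. Therefore multiplication by $\omega$ embeds $U$ in the $\iota$-anti-invariant part of $H^0(2K_{\tilde V})=H^0(2K_V)$. Lemma \ref{odd} now gives $\chi(V)\le K_V^2-2\chi(V)+6$.
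\end{proof}

\section{Surfaces with $K^2=3\chi-1$ and their covers of degree 4}\label{fund}

In this section we prove Theorem \ref{main}. Arguing by contradiction, we assume throughout that $S$ is a minimal surface of general type with:
\begin{itemize}
\item $K_S^2=3\chi(S)-1$ and $\chi(S)\ge 2$;
\item $G:=\pionealg(S)$ of order 8.
\end{itemize}
Let $V\to S$ be the corresponding \'etale cover. Choose a central element $z\in G$ of order 2 and set $T:=V/z$, $K:=K_T$. The surfaces $V$ and $T$ are regular and minimal of general type. The group $\Ga:=G/\langle z\rangle$ has order 4 and acts freely on $T$, with quotient $S$. It preserves the class $\eta\in\Pic(T)$ of order 2 that defines $V\to T$.

The eigenspaces of $z$ on $H^0(K_V)$ are $H^0(K)$ and $H^0(K+\eta)$. Setting $n:=\chi(T)=4\chi(S)\ge 8$, we have:
\begin{gather*}
K^2=3n-4\ge 20,\qquad h^0(K)=n-1,\qquad h^0(K+\eta)=n,\\
K_V^2=6n-8,\qquad \chi(V)=2n.
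\end{gather*}

We begin with the pencils of low degree. Since $q(T)=0$, every pencil on $T$ is linear.

\begin{lem}\label{pencil}
Let $\Lambda$ be a pencil on $T$ whose general member $F$ is irreducible and satisfies $KF\le 5$. Then $\Lambda$ is base point free, $KF=4$ and $\eta|_F$ is nontrivial.
\end{lem}
\begin{proof}
For $\ga\in\Ga$, the index theorem gives
\[F^2+F\cdot\ga F=\tfrac12(F+\ga F)^2\le \frac{2(KF)^2}{K^2}\le\frac{(KF)^2}{10}.\]
We have $F^2\ge0$, and $F^2$ is odd if $KF=5$. Hence $F\cdot\ga F\le 1$ for all $\ga\in\Ga$. If $\ga\Lambda\ne\Lambda$, then $\ga\Lambda$ defines a nonconstant map of degree at most 1 from the general $F$ to $\pp^1$. This is impossible, since $T$ is not covered by rational curves. So $\Ga$ preserves $\Lambda$. There are at most $F^2\le 1$ base points and $\Ga$ permutes them freely, so there are none. Thus $F^2=0$ and $KF$ is 2 or 4.

Let $f\colon V\to\Delta$ be the Stein factorization of the composite map $V\to T\to\pp^1$ given by $\Lambda$. It is $G$-equivariant, and $\Delta\cong\pp^1$ because $V$ is regular. A finite 2-subgroup of $\Aut(\pp^1)$ is cyclic or dihedral (we include $\Z_2^2$), so some subgroup $G_0\subset G$ of order 4 fixes a point of $\Delta$. The fibre $F'$ of $f$ over this point is the pull-back of a divisor $\Phi$ on $V/G_0$ with $\Phi^2=0$. By adjunction $K_{V/G_0}\Phi$ is even, so the positive integer $K_VF'$ is divisible by 8.

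On the other hand, the preimage of $F$ in $V$ is a union of fibres of $f$, and its intersection number with $K_V$ is $2KF\le 8$. Hence $KF=4$ and the preimage of $F$ is connected, that is, $\eta|_F$ is nontrivial.
\end{proof}

\begin{cor}\label{surface}
Neither $|K|$ nor $|K+\eta|$ is composed with a pencil.
\end{cor}
\begin{proof}
Otherwise the moving part of the system would be $|aF|$, with $F$ irreducible and moving in a pencil and with $a\ge n-2$. Then $KF\le(3n-4)/(n-2)<4$, against Lemma \ref{pencil}.
\end{proof}

\begin{prop}\label{noinv}
There is no rational map of degree $2$ from $T$ onto a rational surface.
\end{prop}
\begin{proof}
Such a map defines an involution $\tau$ of $T$, which has fixed points and acts as $-1$ on $H^0(K)$. Since $V$ is the algebraic universal cover of $T$, we can lift $\tau$ to an automorphism $\iota$ of $V$ that has a fixed point. Then $\iota^2=1$ and $\iota$ commutes with $z$, so $\iota$ acts on $B:=H^0(K+\eta)\subset H^0(K_V)$.

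Suppose that $B^+$ and $B^-$ are both nonzero. The multiplication map
\[B^+\otimes B^-\to H^0(2K)^-\]
kills no nonzero decomposable tensor. By Hopf's lemma (that is, by computing the dimension of the Segre variety), its rank is at least $\dim B^++\dim B^--1=n-1$. But Lemma \ref{odd} gives $\dim H^0(2K)^-\le n/2+1<n-1$, a contradiction.

So $\iota$ acts on $B$ as $\pm1$. After replacing $\iota$ by $z\iota$ if necessary, it acts as $-1$ on the whole of $H^0(K_V)$, and the canonical map of $V$ factors through $V/\iota$. The canonical image $\Si\subset\pp^{2n-2}$ is a surface by Corollary \ref{surface}, so this map has even degree $d$, with $d\deg\Si\le 6n-8$. By (D1) we have $d=2$. Then $\deg\Si\le 3n-4<4n-6$, so $\Si$ is rational by (D2). Since $K_V^2=3\chi(V)-8$, this contradicts Proposition \ref{dp}.
\end{proof}

\begin{prop}\label{systems}
\begin{enumerate}
\item[(i)] The map $\psi\colon T\dashrightarrow\pp^{n-1}$ given by $|K+\eta|$ is birational onto its image;
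\item[(ii)] the general curve of $|K|$ is smooth and irreducible.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $\Si$ be the image of $\psi$, which is a surface, and set $\delta:=\deg\psi\cdot\deg\Si\le 3n-4$. Let $\rho\colon T'\to T$ be a $\Ga$-equivariant resolution of the base locus, and let $E$ be the fixed part of $|\rho^*(K+\eta)|$. Both $E$ and $\rho^*K$ are pull-backs under the \'etale map $T'\to T'/\Ga$. Hence $\delta=(\rho^*K-E)^2$ is divisible by 4.

By (D1) we have $\deg\Si\ge n-2$, so $\deg\psi\le3$. If $\deg\psi=3$, then $\delta=3(n-2)$, which is not divisible by 4. If $\deg\psi=2$, then $\deg\Si\le(3n-4)/2<2n-4$, so $\Si$ is rational by (D2), against Proposition \ref{noinv}.

(ii) Let $\fie\colon T\dashrightarrow\Si_0\subset\pp^{n-2}$ be the canonical map and set $\delta_0:=\deg\fie\cdot\deg\Si_0$. If $\deg\fie=1$, then $\delta_0\ge 3n-10$ by (D3). If $\deg \fie=2$, then $\delta_0\ge 4n-12$ by (D2) and Proposition \ref{noinv}. If $\deg\fie\ge3$, then $\delta_0\ge 3n-9$ by (D1). In every case,
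\begin{equation}\label{six}
\delta_0\ge K^2-6.
\end{equation}

Suppose that $|K|$ has a fixed part $Z\neq0$. Being $\Ga$-invariant, $Z$ is the pull-back of a divisor $Z_0$ on $S$. The number $(K-Z)Z=4(K_S-Z_0)Z_0$ is divisible by 8 by adjunction, and it is positive because canonical divisors are numerically connected. Hence
\[\delta_0\le (K-Z)^2=K^2-KZ-(K-Z)Z\le K^2-8,\]
against \eqref{six}. So the base locus is finite. If the general curve of $|K|$ were singular at a base point, it would be singular at the four points of its $\Ga$-orbit, and we would get $\delta_0\le K^2-16$. By Bertini's theorem the general curve is therefore smooth. It is irreducible because it is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C\in|K|$ be general. By Proposition \ref{systems}, $C$ is smooth and irreducible of genus $K^2+1=3n-3$, and $\psi$ maps it birationally onto a curve of degree $d\le 3n-4$ in $\pp^{n-1}$. This curve is nondegenerate, since $H^0(K+\eta-C)=H^0(\eta)=0$.

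We apply Theorem \ref{cast} with $r=n-1\ge7$. For $d\le 3n-5$ it gives $g(C)\le 3n-6$, so $d=3n-4$. Then $m=3$, $e=1$, and the bound equals $3(n-2)+3=g(C)$. Hence $C$ has a nonconstant map to $\pp^1$ of degree at most 4.

By Lemma \ref{extend} there is a divisor $D$ on $T$ with $h^0(D)\ge2$ and $KD\le5$. Take a pencil in $|D|$, remove its fixed part and pass to the Stein factorization. This gives a pencil whose general member $F$ is irreducible, and $KF\le 5$ because $K$ is nef. By Lemma \ref{pencil}, $F$ is a smooth curve of genus 3 with trivial normal bundle, and $\eta|_F$ is nontrivial. So
\[h^0\bigl(F,(K+\eta)|_F\bigr)=h^0(F,K_F+\eta|_F)=2,\]
and $\psi$ maps the general $F$ into a line. This is impossible, because $\psi$ is birational and $F$ has genus 3. The contradiction shows that $\chi(S)=1$.
\end{proof}

\end{document}
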